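# Gap Function and Fermi Surface from the Nonlinear Meissner Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Meissner effect at low temperatures is known to locate the nodes of an unconventional gap. We show that, in weak-coupling quasiclassical theory, the temperature dependence of the weak-field response uniquely determines the magnitude of the gap at every point of a convex Fermi surface, together with the Fermi velocity and the Fermi surface itself. Samples with different impurity content also fix the relative sign of the gap. For a layered $d_{x^2-y^2}$ superconductor with any level of disorder, the specific heat, the penetration depth and the lowest nonlinear coefficient of one crystal are enough.

---

Theories of pairing in the CuO, heavy-fermion and iron-based superconductors are judged largely by the momentum dependence they predict for the gap, yet few bulk measurements resolve it. Yip and Sauls [1] showed that the Meissner effect can do so in part. In a clean superconductor at $T=0$, nodal quasiparticles give a nonanalytic correction to the supercurrent, and its anisotropy locates the nodes. Here we prove that the nonlinear response determines the rest of the gap as well, and the Fermi surface on which it is defined. Neither low temperature nor a clean sample is required.

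The theory of Ref. [1] was developed for finite temperature and disorder in Ref. [2]. Žutić, Valls and Halterman [3,4] extended node spectroscopy to orthorhombic and three-dimensional crystals and to deep gap minima. Their signatures depend only on the neighborhood of the nodes or minima. The nonanalytic term is also cut off by temperature, impurities and nonlocality [1,2,5]. Dahm and Scalapino [6] therefore proposed the analytic, lowest-order nonlinearity as a sturdier test of $d$-wave pairing. This nonlinearity has been observed [7], and its anisotropy imaged [8]. Wilcox *et al.* [9] found the nonanalytic term in CeCoIn$_5$ and LaFePO, and used the field dependence to distinguish nodes from minima. In all of this work a model gap is chosen and its response is calculated. To our knowledge, it has not been shown that the response singles out one gap.

Our approach uses the analyticity of the response at $T>0$. Higher orders of the Ginzburg-Landau expansion are known to contain higher Fermi-surface averages [10]. We show that these averages can be recovered one order at a time, although the gap amplitude and the impurity self-energies are unknown. It follows that (i) one clean crystal determines the joint distribution of the Fermi velocity and $|\Delta|$ for any Fermi surface, (ii) disordered crystals supply the sign of $\Delta$, and (iii) for a layered $d$-wave superconductor three functions of temperature suffice. The closest precedents are the inversion of the phonon specific heat by Lifshitz and the reconstruction of the normal-state Fermi surface from quantum oscillations by Lifshitz and Pogorelov [11].

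Consider a weak-coupling singlet superconductor with inversion symmetry and a one-component order parameter, $\Delta(s)=\Delta\,Y(s)$. Here $s$ labels points on the Fermi surface, which may have several sheets, and $\langle\cdots\rangle$ is the normalized average weighted by the density of states. The function $Y$ is real and bounded, with $\langle Y^2\rangle=1$. It vanishes at most on a set of measure zero and does not depend on temperature, flow or disorder. Impurities scatter isotropically, with normal-state rate $\gamma=1/2\tau$ and phase shift $\delta_0$. We take $\gamma$, $\delta_0$ and the total density of states $N_f$ as known. The unknowns are $Y$, the velocity $\vec v_f$, the Fermi surface and the clean transition temperature $T_{c0}$. We set $\hbar=k_B=1$.

Let $\vec p=\frac12\vec\partial\phi+\frac ec\vec A$ be the superfluid momentum and $\sigma=\vec v_f\cdot\vec p$. In units of $N_f/2$, the quasiclassical free energy [12] relative to the normal state is

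$$
\Omega=\Delta^2\ln\frac{T}{T_{c0}}+2\pi T\sum_{n\ge0}\left[\frac{\Delta^2}{\epsilon_n}+w(\epsilon_n)\right],\qquad \epsilon_n=(2n+1)\pi T, \tag{1}
$$

$$
w(\epsilon)=\operatorname*{stat}_{a,b,g,f}\left\{2\epsilon-2\langle R\rangle+2(a-\epsilon)g+2bf-\frac{\gamma}{\eta}\ln\left[1+\eta(g^2+f^2-1)\right]\right\}, \tag{2}
$$

where $R=\sqrt{(a+i\sigma)^2+(b+\Delta Y)^2}$ and $\eta=\sin^2\delta_0$. The Born limit is $\eta\to0$. The stationarity conditions are the usual $t$-matrix equations [2,6],

$$
g=\left\langle\frac{a+i\sigma}{R}\right\rangle,\quad f=\left\langle\frac{b+\Delta Y}{R}\right\rangle,\quad a=\epsilon+\frac{\gamma g}{h},\quad b=\frac{\gamma f}{h}, \tag{3}
$$

with $h=1+\eta(g^2+f^2-1)$. Minimizing $\Omega$ over $\Delta$ gives the equilibrium free energy $F(\vec p,T)$, and the current is $\vec j_s=-\frac12eN_f\,\partial F/\partial\vec p$.

A Meissner experiment measures the $\vec p$ dependence of $F$ directly. As in Ref. [1], take a half-space $z>0$ in a parallel field $\vec H$, with the penetration depth much larger than the coherence length. Inside, $\vec B=(c/e)\,\hat z\times\partial_z\vec p$. Maxwell's equation has the first integral $\frac12N_f[F(\vec p)-F(0)]=B^2/8\pi$, familiar from the theory of superheating [13]. At the surface this reads

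$$
\tfrac12N_f\left[F(\vec p,T)-F(0,T)\right]=\frac{H^2}{8\pi},\qquad \vec p=\frac ec\,\hat z\times\vec\Phi, \tag{4}
$$

where $\vec\Phi=\int_0^\infty\vec B\,dz$ is the penetrating flux per unit length.

For a layered crystal one surface parallel to the layers gives all in-plane $\vec p$. In a three-dimensional crystal the normal component of $\vec p$ adjusts so that no current crosses the surface. Each surface then gives the Legendre transform of $F$ for currents in its plane, and surfaces of all orientations give $F(\vec p,T)-F(0,T)$. By the *response* of a crystal we mean this function for arbitrarily weak fields, on a temperature interval ending at $T_c$.

We need the structure of $\Omega$ near $T_c$. At $\Delta=0$, Eqs. (3) have the solution $g=1$, $b=f=0$, $a=a_n\equiv\epsilon_n+\gamma$, with Jacobian $\epsilon_n/a_n\neq0$. By the implicit function theorem, $w/\epsilon_n$ is analytic in $\Delta/\epsilon_n$ and $\vec p/\epsilon_n$, uniformly in $n$. The summand in Eq. (1) is $O(\epsilon_n^{-2})$ and even in $\Delta$. Hence $\Omega$ is analytic in $X=\Delta^2$, $\vec p$ and $t=T-T_c$ near the origin, and vanishes at $X=0$. We assign degree one to $\Delta$ and $\vec p$, and degree two to $t$. The terms of lowest degree are

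$$
\Omega=X\,[\alpha t+K(\vec p)]+\tfrac12\beta X^2+\cdots. \tag{5}
$$

With $x=\gamma/2\pi T_c$, the transition temperature obeys the standard relation [14]

$$
\ln\frac{T_{c0}}{T_c}=\left(1-\langle Y\rangle^2\right)\left[\psi(\tfrac12+x)-\psi(\tfrac12)\right], \tag{6}
$$

and $\alpha T_c=1-(1-\langle Y\rangle^2)\,x\psi'(\frac12+x)>0$. Writing $Y_n=Y+\gamma\langle Y\rangle/\epsilon_n$, the other coefficients are

$$
K=2\pi T_c\sum_n\frac{\langle Y_n^2\sigma^2\rangle}{a_n^3},\qquad
\beta=\pi T_c\sum_n\frac{a_n\langle Y_n^4\rangle-\gamma\langle Y_n^2\rangle^2+2\eta\gamma\left(\langle Y_n^2\rangle-\langle Y_n\rangle^2\right)^2}{a_n^4}.
$$

The form $K$ is positive definite. Also $\beta>0$, because $a_n>\gamma$ and $\langle Y_n^4\rangle\ge\langle Y_n^2\rangle^2$. The minimum therefore lies at $X=-(\alpha t+K)/\beta+\cdots$, and $F$ is analytic in $t$ and $\vec p$.

The response fixes $\vec j_s$ throughout this neighborhood by analytic continuation. Since $\vec j_s\propto X\,(\partial K/\partial\vec p+\cdots)$, the current at small $\vec p\ne0$ vanishes only on the surface $X=0$, where $F=0$. Integrating the current from that surface shows that the response determines $F$ itself, including $F(0,T)$.

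The Fermi surface enters through the expansions at $b=0$,

$$
\langle R\rangle=a+\sum_{d\ \mathrm{even}}E_d\,a^{1-d},\qquad \langle\Delta Y/R\rangle=\sum_{d\ \mathrm{odd}}O_d\,a^{-d},
$$

whose coefficients are homogeneous polynomials of degree $d\ge1$ in $\Delta$ and $\vec p$:

$$
\begin{aligned}
E_d&=\sum_{2m+2k=d,\ m\ge1}(-1)^k\binom{1/2}{m}\binom{d-2}{2k}\Delta^{2m}\langle Y^{2m}\sigma^{2k}\rangle,\\
O_d&=\sum_{2m+2k+1=d}(-1)^k\binom{-1/2}{m}\binom{d-1}{2k}\Delta^{2m+1}\langle Y^{2m+1}\sigma^{2k}\rangle .
\end{aligned} \tag{7}
$$

Odd powers of $\sigma$ average to zero by inversion symmetry. None of the numerical coefficients in Eq. (7) vanishes.

The clean limit shows the mechanism, and there the inversion is explicit. For $\gamma=0$, $F$ is homogeneous of degree two in $(\vec p,T,T_{c0})$, while Eq. (1) gives $\partial F/\partial\ln T_{c0}=-\Delta^2$. Euler's relation then expresses the gap amplitude through the data:

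$$
\Delta^2(\vec p,T)=\left(\vec p\cdot\frac{\partial}{\partial\vec p}+T\frac{\partial}{\partial T}-2\right)F. \tag{8}
$$

Carrying out the Matsubara sum in Eq. (1), we find

$$
\frac{F-\Delta^2\ln(T/T_c)}{T^2}=-4\sum_{d=4,6,\dots}\frac{(1-2^{1-d})\,\zeta(d-1)}{\pi^{d-2}}\;E_d\!\left(\frac\Delta T,\frac{\vec p}{T}\right). \tag{9}
$$

The left side is measured. The right side is a power series in $\Delta^2/T^2$ and $\vec p/T$, and these variables range over an open set because $\alpha\ne0$. Thus every moment $\langle Y^{2m}\sigma^{2k}\rangle$ with $m\ge1$ is a known multiple of one Taylor coefficient of a measured function.

Polynomials are dense among continuous functions on a bounded set, so these moments fix the distribution of $(\vec v_f,Y^2)$ weighted by $Y^2$. Dividing by the weight gives our first result: *the response of a clean crystal determines the joint distribution of $\vec v_f$ and $|Y|$, for any Fermi surface.*

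This distribution also contains the geometry. The normal to the Fermi surface lies along $\vec v_f$, and the area of any part is $4\pi^3N_f$ times its contribution to $\langle|\vec v_f|\rangle$. We therefore know the area whose normals lie in any given set of directions. By Minkowski's theorem [15], this area measure determines a convex body with nonempty interior up to translation. On a smooth, strictly convex surface each normal occurs at just one point. *For a single such sheet, the response therefore determines the Fermi surface up to translation, and $\vec v_f$ and $|Y|$ at each of its points.* The same argument applies to the Fermi curve of a layered crystal with known layer spacing.

We next consider impurity scattering. Its effect on $T_c$ depends on the sign of the gap through the single number $\langle Y\rangle$ in Eq. (6). The nonlinear response contains the whole sign structure.

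*The responses of one clean crystal and one disordered crystal, with any $\gamma>0$ and $T_c>0$, determine the joint distribution of $\vec v_f$ and $Y$ up to $Y\to-Y$. So do the responses of three disordered crystals, unless $(x_1,x_2,x_3)$ lies in a set of measure zero that does not depend on the material.*

To prove this, suppose that two models give the same $F$ in each crystal. We mark the second model with a prime and write $\delta$ for the difference between them. Equation (6) at two values of $x$ shows that they have the same $T_{c0}$ and $\langle Y\rangle^2$, and hence the same $\alpha$. Let $r$ be the lowest degree at which $O_r$ or $O_r'$ is nonzero, with $r=\infty$ if there is none. We show by induction on even $d$ that, after one overall reversal of $Y'$ if necessary,

$$
\delta E_d=0,\qquad\text{and for } d\ge2r,\qquad \delta O_{d-r}=0,\quad \delta\langle\sigma^{d-2r}\rangle=0. \tag{10}
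$$

The case $d=2$ holds because $E_2=\Delta^2/2$ and $O_1=\Delta\langle Y\rangle$. Let $d\ge4$ and assume Eq. (10) at all lower degrees.

The expression in braces in Eq. (2) is linear in the distribution of $(\vec v_f,Y)$. Interpolate linearly between the two distributions with a parameter $\mu$. By stationarity, $\delta w=-2\int_0^1d\mu\,\delta\langle R\rangle$, with $a$ and $b$ taken from the interpolated model. To leading degree, Eqs. (3) give

$$
a=a_n,\qquad b=\frac{\gamma}{\epsilon_n}\,a_n^{1-r}\left[\mu O_r+(1-\mu)O_r'\right].
$$

A moment $\langle Y^l\sigma^{2k}\rangle$ enters $\langle R\rangle$ multiplied by $\Delta^lb^j$, with $l+j$ even and at least two. Such a term has degree at least $l+2k+jr$. By the induction hypothesis, no term of degree below $d$ survives in $\delta\langle R\rangle$. At degree $d$ only three kinds survive: $j=0$ with $l$ even, $j=1$ with $l$ odd, and $j=2$ with $l=0$. Summing over $n$, we obtain $\delta\Omega=-2P$ plus terms of higher degree, where

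$$
P(X,\vec p)=S_0\,\delta E_d+S_1U+S_2V,\qquad S_j=2\pi T_c\sum_n a_n^{1-d}\left(\frac{\gamma}{\epsilon_n}\right)^j. \tag{11}
$$

The polynomials $U$ and $V$ are the same for every crystal. Both vanish for $d<2r$. For $d=2r$ we have $U=\frac12\delta(O_r^2)$ and $V=0$. For $d>2r$,

$$
U=O_r\,\delta O_{d-r},\qquad V=\tfrac12(-1)^{d/2-r}\,O_r^2\,\delta\langle\sigma^{d-2r}\rangle .
$$

Equality of the free energies forces $P=0$. For $d=4$, the leading term of $F$ is $-(\alpha t+K)^2/2\beta$, which fixes $\beta$ and $K$. For $d>4$, interpolate linearly between $\Omega$ and $\Omega'$. Then $\delta F$ is an average of $\delta\Omega$ over the interpolated minima, all of which lie at $X=-(\alpha t+K)/\beta$ to leading degree. The part of $\delta F$ of degree $d$ is therefore

$$
-2P\left(-\frac{\alpha t+K(\vec p)}{\beta},\ \vec p\right). \tag{12}
$$

Since $\alpha\neq0$, this vanishes identically only if $P$ does.

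If one crystal is clean, our first result gives $\delta E_d=0$ and $V=0$ for all $d$. The disordered crystal, for which $S_1>0$, then gives $U=0$.

With three disordered crystals we have three linear equations for $\delta E_d$, $U$ and $V$. Up to a factor common to each equation, the coefficients are

$$
\sum_n\left(n+\tfrac12+x_i\right)^{1-d}\left(\frac{x_i}{n+\frac12}\right)^j,\qquad j=0,1,2 .
$$

These three functions of $x$ are analytic and behave as $x^j$ at small $x$, so they are linearly independent. Their determinant is thus a nonzero analytic function of $(x_1,x_2,x_3)$, and vanishes only on a set of measure zero. The union of these sets over $d$ also has measure zero. Outside it, $\delta E_d=U=V=0$.

At $d=2r$, the equation $U=0$ gives $O_r'=\pm O_r\neq0$, and we choose the sign of $Y'$ to make them equal. For $d>2r$ we divide $U$ and $V$ by powers of the nonzero polynomial $O_r$. This completes the induction. All moments $\langle Y^l\sigma^{2k}\rangle$ with $l\ge1$ now agree, so the distributions agree. On a smooth, strictly convex Fermi surface the signed gap is therefore determined point by point.

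Now take the case relevant to the CuO superconductors, where far less data are needed. Consider a layered tetragonal crystal with layer spacing $L_c$ and a single closed Fermi curve. Let $Y$ have $d_{x^2-y^2}$ symmetry, with an otherwise unknown shape. Apply the field along a diagonal of the layers, and define $\lambda$ and $\kappa$ by $\Phi/H=\lambda(T)+\kappa(T)H^2+\cdots$. Equation (4) becomes

$$
\tfrac12N_f\left[F(p,T)-F(0,T)\right]=\frac1{8\pi}\left[\left(\frac{cp}{e\lambda}\right)^2-\frac{2\kappa}{\lambda}\left(\frac{cp}{e\lambda}\right)^4+\cdots\right]. \tag{13}
$$

*For one crystal, with any $\gamma$ and $\delta_0$ for which $T_c>0$, the value of $T_c$ and the three functions $C(T)$, $\lambda(T)$ and $\kappa(T)$ on any interval below $T_c$ determine the Fermi curve up to translation, $\vec v_f$, and $Y$ up to its overall sign.* Here $C$ is the electronic specific heat. The statement holds within either of two classes of models:

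(a) The curve is smooth and convex, and $|Y|$ increases smoothly from node to antinode, with nonzero slope in between.

(b) The curve, $\vec v_f$ and $Y$ are real analytic, and the only zeros of $Y$ are the four simple zeros required by symmetry. Neither convexity nor a monotonic gap is needed.

For this field direction $\vec p$ lies along a diagonal. Reflection in that diagonal preserves $\sigma$ and reverses $Y$. Hence $b=f=0$ and every $O_d$ vanishes.

We first check that any temperature interval will do. At $p=0$ put $q=a/\Delta$ and $W=(q^2+Y^2)^{-1/2}$. Then $g=q\langle W\rangle$ increases strictly with $q$, and Eqs. (3) give

$$
\Delta=\langle W\rangle\left(\frac\epsilon g+\frac\gamma h\right),\qquad
\left\langle\frac{Y^2}{R}\right\rangle=\frac{\langle Y^2W\rangle}{\langle W\rangle}\left(\frac\epsilon g+\frac\gamma h\right)^{-1}. \tag{14}
$$

The first equation shows that $d\Delta/dq<0$, so each $\Delta>0$ corresponds to one nondegenerate solution $q$. In the second, the $q$ derivative of $\langle Y^2W\rangle/\langle W\rangle$ is the covariance, with weight $W$, of $Y^2$ and $-q/(q^2+Y^2)$. Both increase with $Y^2$, so the covariance is nonnegative. Thus $\langle Y^2/R\rangle$ has a negative derivative with respect to $\Delta$, and

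$$
\frac{\partial\Omega}{\partial X}=\ln\frac T{T_{c0}}+2\pi T\sum_n\left[\frac1{\epsilon_n}-\left\langle\frac{Y^2}{R}\right\rangle\right]
$$

increases strictly with $X$. It is negative at $X=0$ for $T<T_c$ and positive at large $X$. The minimum is therefore unique and nondegenerate, and each coefficient of $F$ in powers of $p$ is analytic on $0<T\le T_c$. The specific heat gives $\partial_T^2F(0,T)$, and both $F(0,T)$ and its slope vanish at $T_c$. Together with Eq. (13), the data thus fix $F$ through order $p^4$ near $T_c$.

Since $\langle Y\rangle=0$, Eq. (6) fixes $T_{c0}$. We now repeat the induction with $r=\infty$, discarding terms of order $p^6$ and higher. This is allowed because $F$ through order $p^4$ depends only on $\Omega$ through order $p^4$. Also, the invertible substitution in Eq. (12) preserves divisibility by $p^6$. Now $P=S_0\,\delta E_d$ with $S_0>0$, so one crystal suffices.

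Writing $u=\vec v_f\cdot\hat p$, we have determined $\langle Y^{2m}u^{2k}\rangle$ for all $m\ge1$ and $k=0,1,2$. These moments fix the three densities

$$
\rho_k(y)=\left\langle u^{2k}\,\delta(y-|Y|)\right\rangle,\qquad y>0 .
$$

In class (a), each value of $y$ below the maximum $y_m$ is taken at eight equivalent points. Let $\theta$ be the angle between the normal there and the adjacent nodal diagonal. Four of the points have $u^2=v_f^2\cos^2\theta$, and four have $u^2=v_f^2\sin^2\theta$. Hence $\rho_1=\frac12v_f^2\rho_0$ and $\rho_2=\frac18v_f^4(3+\cos4\theta)\rho_0$. An element of arc $d\ell$ contributes $d\ell/(2\pi^2L_cv_f)$ to $N_f$. Solving these relations gives

$$
v_f^2=\frac{2\rho_1}{\rho_0},\qquad \cos4\theta=\frac{2\rho_0\rho_2}{\rho_1^2}-3,\qquad \frac{d\ell}{dy}=\frac{\pi^2}{4}N_fL_c\,v_f\,\rho_0 . \tag{15}
$$

By convexity $0\le\theta\le\pi/4$, so $\theta(y)$ is fixed. Take the origin at the center of the curve, with the $x'$ axis along a node. The point at which $|Y|=y$ is then

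$$
k_{x'}=\int_0^{y_m}\cos\theta\,d\ell+\int_y^{y_m}\sin\theta\,d\ell,\qquad k_{y'}=\int_0^y\cos\theta\,d\ell . \tag{16}
$$

The constant in $k_{x'}$ is fixed by requiring the antinode to lie on $k_{x'}=k_{y'}$. Symmetry supplies the other seven octants.

In class (b), Eq. (15) holds for small $y$. It gives $Y$, $v_f$ and $\theta^2$ as analytic functions of arc length near a node, which fixes $\theta$ up to an overall sign. Reversing that sign reflects the curve in its tangent at the node, and by tetragonal symmetry this is only a translation. Analytic continuation in arc length then fixes the whole curve, along with $v_f$ and $Y$. This proves the statement.

As a check, a circular Fermi curve with $Y=\sqrt2\cos2\varphi$ has $\rho_0=(2/\pi)(2-y^2)^{-1/2}$ and $\rho_0\rho_2/\rho_1^2=2-y^2/2$. Equations (15) and (16) return $y=\sqrt2\sin2\theta$ and a circle of radius $k_f$.

The nonlinear coefficient cannot be omitted. The specific heat and $\lambda$ depend only on $\rho_0$ and $\rho_1$. These are unchanged if $\theta(y)$ is replaced by any other smooth function increasing from $0$ to $\pi/4$, with $v_f(y)$ and $d\ell/dy$ held fixed. Infinitely many Fermi curves therefore share the same $C(T)$ and $\lambda(T)$, and $\kappa(T)$ is the lowest-order Meissner coefficient that separates them.

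All three quantities are accessible. The $H^2$ term in the penetration depth of YBCO was measured by Sridhar *et al.* [16], and intermodulation probes the same nonlinearity [6,7]. For a surface parallel to the layers, a two-dimensional $\vec v_f$ has no component along the field gradient, so nonlocal corrections are absent. The signal is small: Ref. [6] estimates $\Delta\lambda/\lambda\simeq2\times10^{-4}$ near $H_{c1}$ in the cuprates. An absolute value of $\lambda$ is also required.

Our results establish uniqueness from exact data. Recovering a distribution from its moments is ill conditioned, so noise will limit the resolution, and we have not estimated that limit. We have also omitted strong-coupling and Fermi-liquid corrections, anisotropic scattering and order-parameter fluctuations. For a Fermi surface with several sheets the joint distribution is determined, but the positions of the sheets in the zone are not.

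To summarize, within weak-coupling theory the nonlinear Meissner effect determines the distribution of the gap and the Fermi velocity over the entire Fermi surface, and it determines the surface itself when that is a single convex sheet. Comparing crystals with different impurity content adds the sign of the gap. For a layered $d_{x^2-y^2}$ superconductor, Eqs. (15) and (16) give the gap and the Fermi curve from three functions of temperature measured on one disordered crystal.

---

[1] S. K. Yip and J. A. Sauls, Phys. Rev. Lett. **69**, 2264 (1992).

[2] D. Xu, S. K. Yip and J. A. Sauls, Phys. Rev. B **51**, 16233 (1995); B. P. Stojković and O. T. Valls, *ibid.* **51**, 6049 (1995).

[3] I. Žutić and O. T. Valls, Phys. Rev. B **56**, 11279 (1997).

[4] K. Halterman, O. T. Valls and I. Žutić, Phys. Rev. B **63**, 014501 (2001).

[5] M.-R. Li, P. J. Hirschfeld and P. Wölfle, Phys. Rev. Lett. **81**, 5640 (1998).

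[6] T. Dahm and D. J. Scalapino, Phys. Rev. B **60**, 13125 (1999).

[7] D. E. Oates, S.-H. Park and G. Koren, Phys. Rev. Lett. **93**, 197001 (2004).

[8] A. P. Zhuravel *et al.*, Phys. Rev. Lett. **110**, 087002 (2013).

[9] J. A. Wilcox *et al.*, Nat. Commun. **13**, 1201 (2022).

[10] P. C. Hohenberg and N. R. Werthamer, Phys. Rev. **153**, 493 (1967).

[11] I. M. Lifshitz, Zh. Eksp. Teor. Fiz. **26**, 551 (1954); I. M. Lifshitz and A. V. Pogorelov, Dokl. Akad. Nauk SSSR **96**, 1143 (1954).

[12] G. Eilenberger, Z. Phys. **214**, 195 (1968); for disorder and nonlinear currents see J. A. Sauls, arXiv:2202.02260.

[13] F. P.-J. Lin and A. Gurevich, Phys. Rev. B **85**, 054513 (2012).

[14] D. Markowitz and L. P. Kadanoff, Phys. Rev. **131**, 563 (1963); P. Hohenberg, Sov. Phys. JETP **18**, 834 (1964).

[15] R. Schneider, *Convex Bodies: The Brunn-Minkowski Theory*, 2nd ed. (Cambridge University Press, 2014), Sec. 8.1.

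[16] S. Sridhar, D.-H. Wu and W. Kennedy, Phys. Rev. Lett. **63**, 1873 (1989).
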